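\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Lefschetz theorem for set-theoretic complete intersections in toric varieties and a question of Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.---}
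Scholze proved the monodromy-weight conjecture for smooth varieties which are set-theoretic complete intersections in smooth projective toric varieties. Rapoport raised the possibility that every smooth projective variety is of this kind. We show that this is false in every dimension $\geq 2$. Our main theorem holds in any characteristic and needs no positivity assumption on the equations: such a variety of Picard number one has the Betti numbers of projective space outside the middle degree. This excludes ${\rm Gr}(2,5)$ and the very general abelian surface. We also prove that a compact ball quotient of dimension $\geq 2$ is not even the image of a set-theoretic complete intersection in a smooth projective toric variety.

$${\bf Contents}$$
\noindent \S\ref{sec:intro}. Introduction\\
\S\ref{sec:gen}. Passage to generic equations\\
\S\ref{sec:formal}. Formal sections and the rank of the Picard group\\
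\S\ref{sec:lef}. The Lefschetz theorem\\
\S\ref{sec:ball}. Morphisms to ball quotients\\
References

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective variety over a local field $F$ of residue characteristic $p$, and let $l\neq p$ be a prime number. Deligne's monodromy-weight conjecture (\cite{dh1}) predicts that the $j$-th graded piece of the monodromy filtration on $H^i(X_{\overline F},\Q_l)$ is pure of weight $i+j$. It is a theorem when $F$ has characteristic $p$ (\cite{dw2}, \cite{ite}). When $F$ has characteristic $0$ it is open in general. The known cases include surfaces (\cite{rz}), $p$-adically uniformized varieties (\cite{itu}), complete intersections in abelian varieties (\cite{we}) and hyper-K\"ahler varieties (\cite{iz}).

The case which concerns us is due to Scholze. Let $T$ be a smooth projective toric variety. A nonempty closed subset $Y$ of $T$ is a {\it set-theoretic complete intersection} if it is the set of common zeros of $\dim T-\dim Y$ sections of line bundles on $T$. We call a reduced scheme a {\it toric STCI} if it is isomorphic to such a subset of some $T$. In \cite[Theorem 9.6]{sc} Scholze has proved the monodromy-weight conjecture for every geometrically connected smooth toric STCI. Binda, Kato and Vezzani have proved the $p$-adic analogue in \cite{bkv}.

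In his report on Scholze's work, Rapoport has remarked that this hypothesis might conceivably hold for all smooth projective varieties (\cite[\S2]{ra}):

\begin{prob}[{\bf Rapoport}]\label{prob:r}
Is every smooth projective variety over a $p$-adic field a toric STCI?
\end{prob}

An affirmative answer would prove the monodromy-weight conjecture. For this purpose it would even suffice that every smooth projective variety be the image of a smooth toric STCI, because the conjecture passes to direct summands of cohomology.

The usual obstructions do not apply to (\ref{prob:r}), for two reasons. First, the line bundles need not be ample or nef, and they may have base points. The classical Lefschetz theorem is therefore unavailable, and its conclusion is false: every product of smooth plane curves is a toric STCI. Secondly, the equations may define an arbitrary multiple structure on the variety. Hence they do not determine the Chern classes, and they need not move with the variety in a unirational family. As far as we know, no variety in the literature has been shown not to be a toric STCI.

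Our main result says that the conclusion of the Lefschetz theorem survives when the Picard number is one.

\begin{theo}[{\bf Lefschetz theorem}]\label{theo:lef}
Let $X$ be a connected smooth projective variety of dimension $d\geq 2$ over an algebraically closed field $k$ of any characteristic. Assume that $X$ has Picard number $1$ and is a toric STCI. Then, for a prime number $l$ invertible in $k$,
\begin{equation*}
\dim H^i(X,\Q_l)=\dim H^i(\PP^d,\Q_l)\qquad (i\neq d).
\tag{1.2.1}\label{eqn:lef}
\end{equation*}
\end{theo}

\begin{coro}\label{coro:ex}
None of the following varieties is a toric STCI$:$
\par
$(1)$ the Grassmannian ${\rm Gr}(r,n)$ with $2\leq r\leq n-2$ and $n\geq 5$, over any field, and any smooth complete intersection of ample divisors in it of dimension $\geq 5;$
\par
$(2)$ an abelian variety of dimension $\geq 2$ and geometric Picard number $1;$
\par
$(3)$ a projective hyper-K\"ahler variety of dimension $\geq 4$ and geometric Picard number $1$ in characteristic $0$.
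\par
In particular, for every $d\geq 2$ there is a smooth projective variety of dimension $d$ over $\Q$ which is not a toric STCI over any extension field. Thus the answer to {\rm (\ref{prob:r})} is negative for every $p$-adic field and every dimension $\geq 2$.
\end{coro}

Our second result excludes the weaker possibility mentioned after (\ref{prob:r}). By a {\it ball quotient} we mean the quotient of the unit ball in $\C^m$ by a torsion-free cocompact lattice in ${\rm PU}(m,1)$.

\begin{theo}\label{theo:ball}
Let $Y$ be a toric STCI over $\C$, possibly singular or reducible. Let $g\colon Y\lo M$ be a morphism to a ball quotient. Then $\dim g(Y)\leq 1$.
\end{theo}

Ball quotients defined over number fields exist in every dimension; the compact unitary Shimura varieties of signature $(m,1)$ and small level are examples. Choosing an isomorphism $\overline{\Q}_p\simeq \C$, we obtain smooth projective varieties of every dimension $\geq 2$ over finite extensions of $\Q_p$ which are not images of toric STCI's.

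These results say nothing against the monodromy-weight conjecture itself. We also leave (\ref{prob:r}) open for curves; both of our arguments need dimension $\geq 2$.

Let us explain the proofs. In both of them we first replace the given equations by generic sections of the same line bundles. The new zero locus may be singular and reducible, and it may lie in the boundary of $T$. For (\ref{theo:lef}) we select a part $Z$ of it which is a complete intersection in the closure of an orbit. The cohomology of $X$ injects into that of $Z$ by the duality argument used in \cite[\S9]{sc}. We then show that every line bundle of positive degree on $Z$ has a power with a nonzero section on a formal neighborhood of $Z$. The infinitesimal action of the torus forces one of these sections to behave like a monomial. It follows that the boundary divisors meeting $Z$ have proportional classes in a toric open neighborhood of $Z$. The cone over $Z$ is then a set-theoretic complete intersection at its vertex, and (\ref{eqn:lef}) follows from the local Lefschetz theorem.

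The use of formal sections along a subscheme with ample normal bundle goes back to Grothendieck (\cite{sga2}) and Hartshorne (\cite{ha}). For (\ref{theo:ball}) we combine Siu's rigidity theorem (\cite{siu}) with a study of vector fields on the universal complete intersection, in the manner of Clemens, Ein and Voisin (see \cite{vo}).

The paper is organized as follows. In \S\ref{sec:gen} we construct $Z$. In \S\ref{sec:formal} we study the formal sections; this is the main step. In \S\ref{sec:lef} we prove (\ref{theo:lef}) and (\ref{coro:ex}). In \S\ref{sec:ball} we prove (\ref{theo:ball}).

\bigskip
\noindent
{\bf Notations.}
(1) $H^i(-)$ denotes \'etale cohomology with coefficients in $\Q_l$ over an algebraically closed field. We omit Tate twists. For a coherent sheaf ${\cal F}$ we set $h^i({\cal F}):=\dim H^i({\cal F})$.

(2) For a smooth projective toric variety $T$, let $\{D_\rho\}_{\rho\in R}$ be the invariant prime divisors. Their classes generate $\Pic(T)$. We use Cox's presentation (\cite{co}): there is an open subset $U$ of $\A^R={\rm Spec}\,k[x_\rho\mid \rho\in R]$ which is a torsor over $T$ under the torus $G:=\Hom(\Pic(T),\Gm)$. The coordinate $x_\rho$ has weight $[D_\rho]$. Local sections of a line bundle $L$ are the functions of weight $[L]$ on the inverse images of open sets, and $H^0(T,L)$ has a basis of monomials.

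(3) The closure $T'$ of an orbit in $T$ is again a smooth projective toric variety, and $\Pic(T)\lo \Pic(T')$ is surjective.

\section{Passage to generic equations}\label{sec:gen}

In this section we replace a toric STCI by a scheme-theoretic complete intersection which meets the open orbit of its ambient toric variety.

Let $k$ be algebraically closed. Let $Y\subset T$ be the zero set of $f=(f_1,\ldots,f_c)$, where $f_i\in H^0(T,L_i)$ and $d:=\dim Y=\dim T-c$. Let $S$ be the affine space $\prod_i H^0(T,L_i)$ and let ${\cal Y}\subset T\times S$ be the universal zero scheme.

By semicontinuity, the fibers of ${\cal Y}$ over a Zariski open neighborhood $S^\circ$ of $f$ have dimension $\leq d$. Over $S^\circ$ the scheme ${\cal Y}$ is a relative complete intersection, hence flat. Its image in $S^\circ$ is open, closed and nonempty. Hence every fiber over $S^\circ$ is nonempty of pure dimension $d$. Let $K$ be an algebraic closure of $k(S)$, and let ${\cal Y}_K$ be the geometric generic fiber.

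\begin{prop}\label{prop:gen}
Assume that $X:=Y_{\rm red}$ is smooth and connected, of Picard number $1$. Then there exist a smooth projective toric variety $T'$ over $K$ and a closed subscheme $Z\subset T'$ with the following properties$:$
\par
$(1)$ $Z$ has dimension $d$ and is a connected component of the zero scheme of $\dim T'-d$ sections of line bundles on $T'$.
\par
$(2)$ $Z$ meets the open orbit of $T'$.
\par
$(3)$ The restriction to $Z$ of any line bundle on $T'$ is numerically equivalent to a rational multiple of a fixed ample class.
\par
$(4)$ There is an injective homomorphism $H^*(X)\lo H^*(Z)$ of graded rings.
\end{prop}

\begin{proof}
Let $W$ be an irreducible component of ${\cal Y}_K$. Let $O\subset T$ be the orbit such that $O_K$ contains the generic point of $W$, and let $T'$ be the closure of $O_K$. Let $I$ be the set of $i$'s such that some section of $L_i$ is not identically zero on $O$.

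A monomial is either identically zero or nowhere zero on $O$. Hence ${\cal Y}\cap(O\times S)$ is a vector subbundle of $O\times S$ of corank $\#I$. Since it is irreducible and dominates $S$, its generic fiber over $S$ has pure dimension $\dim O-\#I$. Therefore $d=\dim T'-\#I$.

Let $Z$ be the connected component containing $W$ of the zero scheme in $T'$ of the generic sections of $L_i$ $(i\in I)$. The other sections vanish on $T'$, so $Z\subset {\cal Y}_K$. This gives (1) and (2).

By the proper base change theorem, $H^*(X)$ is the cohomology of the restriction of ${\cal Y}$ to the strict henselization of $S$ at $f$. We obtain a ring homomorphism
$$
{\rm sp}\colon H^*(X)\lo H^*({\cal Y}_K)\lo H^*(Z)
$$
which is compatible with restriction from $H^*(T)$. Let $h$ be an ample class on $T$. Then ${\rm sp}(h^d)\neq 0$, because $h$ is ample on $W$. By Poincar\'e duality, every nonzero homogeneous ideal of $H^*(X)$ contains $h^d$. Hence ${\rm sp}$ is injective, which is (4).

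Finally, a line bundle on $T'$ extends to a line bundle $L$ on $T$. Since $X$ has Picard number $1$, we have $c_1(L)=ah$ in $H^2(X)$ for some $a\in\Q$. Applying ${\rm sp}$, we obtain the same equality in $H^2(Z)$. This implies (3).
\end{proof}

\section{Formal sections and the rank of the Picard group}\label{sec:formal}

In this section we work over $K$ and write $T$ for $T'$. We assume that $d\geq 2$ and that $Z\subset T$ satisfies (\ref{prop:gen}) (1), (2) and (3). We change notation accordingly: $f_i\in H^0(T,L_i)$ $(1\leq i\leq c)$ are now the equations of $Z$, and $c=\dim T-d$. The scheme $Z$ is a local complete intersection. It may be nonreduced and reducible.

Fix an ample line bundle $h$ on $T$. Define a homomorphism $\deg\colon \Pic(T)\lo\Q$ by the numerical equivalence $L|_Z\equiv \deg(L)\,h|_Z$. Set
$$
P:=\{\rho\in R\mid \deg D_\rho>0\},\qquad Q:=R\setminus P,\qquad
T^\circ:=T\setminus\bigcup_{\rho\in Q}D_\rho .
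$$

\begin{lemm}\label{lemm:disj}
If $\rho\in Q$, then $Z\cap D_\rho=\emptyset$ and $\deg D_\rho=0$. If $\rho\in P$, then $D_\rho$ meets every irreducible component of $Z$.
\end{lemm}

\begin{proof}
Let $\rho\in Q$. On an irreducible component of $Z$ not contained in $D_\rho$, the divisor $D_\rho$ restricts to an effective divisor of degree $\leq 0$, hence to zero. Thus each component is either contained in $D_\rho$ or disjoint from it. A component meeting the open orbit is of the second kind. Since $Z$ is connected, all components are of the second kind, and so $\deg D_\rho=0$. The last assertion holds because $D_\rho|_Z$ is ample for $\rho\in P$.
\end{proof}

Hence $Z\subset T^\circ$, and $\deg$ factors through
$$
\Pic(T^\circ)=\Pic(T)/\langle D_\rho\mid \rho\in Q\rangle .
$$
No $f_i$ is zero, since $\dim Z=d$. Every monomial has degree $\geq 0$, so $\deg L_i\geq 0$ for all $i$. Number the equations so that $\deg L_i>0$ for $i\leq e$ and $\deg L_i=0$ for $i>e$. Then
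\begin{equation*}
f_{e+1},\ldots,f_c\in K[x_\rho\mid \rho\in Q].
\tag{3.1.1}\label{eqn:zero}
\end{equation*}

Let $B\subset T^\circ$ be the zero scheme of $f_{e+1},\ldots,f_c$. Let ${\cal I}$ be the ideal of $Z$ in $B$ and let $\widehat B$ be the formal completion of $B$ along $Z$. Near $Z$, the ideal ${\cal I}$ is generated by the regular sequence $f_1,\ldots,f_e$. Therefore
\begin{equation*}
{\cal I}^j/{\cal I}^{j+1}\simeq
\bigoplus_{a\in\N^e,\ |a|=j}\big(L_1^{-a_1}\otimes\cdots\otimes L_e^{-a_e}\big)|_Z .
\tag{3.1.2}\label{eqn:gr}
\end{equation*}

\begin{lemm}\label{lemm:bd}
There is a constant $C>0$ such that the following hold for every line bundle $L$ on $T:$
\par
$(1)$ $h^1(L|_Z)\leq C$.
\par
$(2)$ If $\deg L\geq C$, then $h^0(L|_Z)\geq 1$ and $h^1(L|_Z)=0$.
\par
$(3)$ If $\deg L\leq -C$, then $h^0(L|_Z)=h^1(L|_Z)=0$.
\end{lemm}

\begin{proof}
Write $L=N\otimes h^j$ with $j\in\Z$ and $0\leq\deg N<1$. The image of $\deg$ is finitely generated, so the $N|_Z$'s lie in finitely many numerical classes. The numerically trivial line bundles on a projective scheme form a bounded family (\cite[XIII (4.6), (4.7)]{sga6}). Hence the $N|_Z$'s form a bounded family.

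Now (2) follows from Serre's vanishing and generation theorems, which are uniform in bounded families. Since $Z$ is Cohen--Macaulay of pure dimension $d$, the space $H^i(Z,L)$ is dual to $H^{d-i}(Z,\omega_Z\otimes N^{-1}\otimes h^{-j})$. For $i\leq 1$ we have $d-i\geq 1$, so (3) also follows from uniform Serre vanishing. The $L|_Z$'s not covered by (2) and (3) form a bounded family, and we obtain (1) after enlarging $C$.
\end{proof}

\begin{prop}\label{prop:sec}
Let $L$ be a line bundle on $T$ with $\deg L>0$. If $m$ is large enough, then $H^0(\widehat B,L^m)$ is nonzero and finite-dimensional.
\end{prop}

\begin{proof}
Set ${\cal F}_j:=L^m\otimes{\cal O}_B/{\cal I}^j$ and ${\cal G}_j:=L^m\otimes{\cal I}^j/{\cal I}^{j+1}$. We have exact sequences
\begin{equation*}
0\lo H^0({\cal G}_j)\lo H^0({\cal F}_{j+1})\lo H^0({\cal F}_j)\lo H^1({\cal G}_j).
\tag{3.3.1}\label{eqn:ex}
\end{equation*}
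By (\ref{eqn:gr}), ${\cal G}_j$ is the direct sum of line bundles $L_{m,a}$ $(|a|=j)$ on $Z$ of degrees
$$
\delta(a):=m\deg L-\sum_{i=1}^e a_i\deg L_i .
$$
Fix $m$. If $j$ is large, then every such $\delta(a)$ is $\leq -C$. By (\ref{lemm:bd}) (3) and (\ref{eqn:ex}), the projective system $\{H^0({\cal F}_j)\}_j$ is eventually constant. Its limit $H^0(\widehat B,L^m)$ is therefore finite-dimensional. Moreover (\ref{eqn:ex}) and (\ref{lemm:bd}) give
\begin{align*}
\dim H^0(\widehat B,L^m)&\geq \sum_{a\in\N^e}\big(h^0(L_{m,a})-h^1(L_{m,a})\big)\\
&\geq \#\{a\mid \delta(a)\geq C\}-C\cdot\#\{a\mid -C<\delta(a)<C\}.
\end{align*}
As $m\to\infty$, the first cardinality is at least a positive multiple of $m^e$. The second is $O(m^{e-1})$ if $e\geq 1$, and it is eventually $0$ if $e=0$. Hence the dimension is positive for large $m$.
\end{proof}

The next proposition says that a formal section constrains its line bundle in the same way as a global section on $T^\circ$ does. We use all divided powers of the Euler vector fields, so that the proof is valid in any characteristic.

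\begin{prop}\label{prop:mon}
Let $L$ be a line bundle on $T$ such that $H^0(\widehat B,L)$ is nonzero and finite-dimensional. Then there are integers $n_\rho\geq 0$ $(\rho\in P)$ such that
\begin{equation*}
[L]=\sum_{\rho\in P}n_\rho[D_\rho]\quad\text{in }\Pic(T^\circ)\otimes\Q .
\tag{3.4.1}\label{eqn:cone}
\end{equation*}
\end{prop}

\begin{proof}
Let $\widetilde B$ and $\widetilde Z$ be the inverse images of $B$ and $Z$ in $U$. For $\rho\in P$ and an indeterminate $\eps$, the substitution $x_\rho\mapsto(1+\eps)x_\rho$ defines a ring homomorphism
$$
\sigma_\rho=\sum_{j\geq0}\eps^j\theta_{\rho,j}\colon {\cal O}_U\lo{\cal O}_U[[\eps]] .
$$
The $\theta_{\rho,j}$'s are mutually commuting differential operators which preserve weights. By (\ref{eqn:zero}) they preserve the ideal of $\widetilde B$. Hence they act on $L|_B$. Being differential operators, they are continuous for the ${\cal I}$-adic topology, so they act on $H^0(\widehat B,L)$.

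This space is nonzero and finite-dimensional, and $K$ is algebraically closed. Hence it contains a common eigenvector $s\neq 0$. Thus
$$
\sigma_\rho(s)=\chi_\rho(\eps)\,s\qquad (\rho\in P)
$$
for some $\chi_\rho\in K[[\eps]]$. We claim that $\chi_\rho=(1+\eps)^{n_\rho}$ for an integer $n_\rho\geq 0$.

Let $j$ be maximal such that $s$ is a section of ${\cal I}^jL$. The image of $s$ in $L\otimes{\cal I}^j/{\cal I}^{j+1}$ is a nonzero section of a locally free sheaf on $Z$. Since $Z$ has no embedded points, its support contains an irreducible component of $Z$. By (\ref{lemm:disj}) this component meets $D_\rho$. Hence there is a closed point $z\in\widetilde Z$ with $x_\rho(z)=0$ such that $s$ has nonzero image in the complete local ring of $\widetilde B$ at $z$.

By (\ref{eqn:zero}) this ring has the form $\Lambda[[x_\rho]]$, where $\sigma_\rho$ fixes $\Lambda$. Write $s=\sum_n s_nx_\rho^n$ with $s_n\in\Lambda$. Then $(1+\eps)^ns_n=\chi_\rho(\eps)s_n$ for every $n$. Choosing $n$ with $s_n\neq0$, we obtain the claim.

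Now let $\mu\colon\Pic(T^\circ)\lo\Z$ be any homomorphism. Consider the simultaneous substitution $x_\rho\mapsto(1+\eps)^{\mu(D_\rho)}x_\rho$ $(\rho\in R)$. It fixes $x_\rho$ for $\rho\in Q$. Since $s$ has weight $[L]$, it multiplies $s$ by $(1+\eps)^{\mu(L)}$. By the claim, it also multiplies $s$ by $(1+\eps)^{\sum n_\rho\mu(D_\rho)}$. The element $1+\eps$ has infinite order in $K[[\eps]]^*$ in every characteristic. Hence $\mu(L)=\sum_{\rho\in P}n_\rho\mu(D_\rho)$. As $\mu$ is arbitrary, (\ref{eqn:cone}) follows.
\end{proof}

\begin{coro}\label{coro:rank}
The group $\Pic(T^\circ)$ has rank $1$.
\end{coro}

\begin{proof}
By (\ref{prop:sec}) and (\ref{prop:mon}), every class of positive degree in $\Pic(T^\circ)\otimes\Q$ is a nonnegative linear combination of the $[D_\rho]$'s $(\rho\in P)$. Hence the affine hyperplane $\{\deg=1\}$ is contained in the convex hull of the finitely many points $[D_\rho]/\deg D_\rho$. It is therefore a single point.
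\end{proof}

\begin{rema}
The assumption $d\geq 2$ is necessary in (\ref{coro:rank}), as the diagonal in $\PP^1\times\PP^1$ shows. It has been used only in (\ref{lemm:bd}).
\end{rema}

\section{The Lefschetz theorem}\label{sec:lef}

In this section we compute the cohomology of $Z$ in degrees $<d$ and deduce the main theorem. We keep the notations of \S\ref{sec:formal}.

We use the following form of the local Lefschetz theorem.

\begin{lemm}[{\bf \cite[(4.1.10)]{bbd}}]\label{lemm:loc}
Let $V$ be the zero set of $c$ functions on a smooth variety of pure dimension $d+1+c$. Let $v\in V$ be a closed point, and let $V_v^*$ be the punctured strict henselization of $V$ at $v$. Then $V_v^*$ is connected and $H^i(V^*_v)=0$ for $0<i<d$.
\end{lemm}

\begin{proof}
Let $\iota$ be the inclusion of the zero set of one function. By [loc.~cit.], $\iota^*[-1]$ is left exact for the perverse $t$-structure. Applying this $c$ times, we see that $\Q_l[d+1]$ lies in ${}^pD^{\geq0}(V)$. Hence $H^i_{\{v\}}(V,\Q_l)=0$ for $i\leq d$, which is the assertion.
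\end{proof}

\begin{theo}\label{theo:z}
For $i<d$, the space $H^i(Z)$ is zero if $i$ is odd and has dimension $\leq 1$ if $i$ is even.
\end{theo}

\begin{proof}
First we describe $T^\circ$ as a quotient by a one-dimensional group. Let $H$ be the kernel of the homomorphism $G\lo\Gm^Q$ given by the weights of the $x_\rho$'s $(\rho\in Q)$. Then $H=\Hom(\Pic(T^\circ),\Gm)$. Let $N\subset\Gm^Q$ be a subtorus complementary to the image of $G$. Then
$$
U^\circ:=U\cap(\A^P\times N)
$$
is an $H$-torsor over $T^\circ$, and $H$ acts trivially on $N$.

By (\ref{coro:rank}), $\dim H=1$. Hence $\A^P\times N$ has dimension $d+1+c$. The subgroup $H_0:=\Hom(\Pic(T^\circ)/{\rm torsion},\Gm)$ of $H$ is isomorphic to $\Gm$. Since $\deg D_\rho>0$ for $\rho\in P$, we can choose this isomorphism so that $\Gm$ acts on $\A^P$ with positive weights. It acts freely on $U^\circ$, so $U^\circ$ does not meet $\{0\}\times N$.

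Let $V\subset\A^P\times N$ be the zero set of $f_1,\ldots,f_c$, and let $E\subset U^\circ$ be the inverse image of $Z$. Since $Z$ is open in the zero set of the $f_i$'s on $T$, the set $E$ is open in $V$. The projection $E\lo N$ factors through $Z$, which is proper and connected. Hence its image is a single point $u$.

The quotient $(\A^P\setminus\{0\})/H$ is a finite quotient of a weighted projective space, and the fibers of the quotient map are the orbits. The image of the proper scheme $Z$ in it is closed. Hence $E$ is closed in $(\A^P\setminus\{0\})\times\{u\}$. Set $v:=(0,u)$. We have shown that the closure of $E$ is the cone $\overline E=E\cup\{v\}$, and that $E$ is open and closed in $V\setminus\{v\}$.

By (\ref{lemm:loc}), $V_v^*$ is connected. Therefore it coincides, as a set, with the punctured strict henselization of $\overline E$ at $v$. The action of $\Gm$ contracts $\overline E$ to $v$, so $\overline E$ has the cohomology of a point. Comparing the exact sequences of cohomology with supports in $v$, we obtain $H^i(E)\simeq H^i(V_v^*)$. Thus
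\begin{equation*}
H^0(E)=\Q_l,\qquad H^i(E)=0\quad(0<i<d).
\tag{4.2.1}\label{eqn:e}
\end{equation*}

Set $Z_1:=E/H_0$. The Gysin sequence of the $\Gm$-torsor $E\lo Z_1$ contains the exact sequence
$$
H^{i-2}(Z_1)\lo H^i(Z_1)\lo H^i(E).
$$
By (\ref{eqn:e}) and induction on $i$, the assertion of the theorem holds for $Z_1$. Finally, $Z_1\lo Z$ is a torsor under a finite diagonalizable group scheme. It is the composite of a universal homeomorphism and a finite \'etale covering, so $H^i(Z)\lo H^i(Z_1)$ is injective.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:lef})}]
Take $Z$ as in (\ref{prop:gen}). By (\ref{prop:gen}) (4) and (\ref{theo:z}), we have $\dim H^i(X)\leq\dim H^i(\PP^d)$ for $i<d$. The powers of an ample class give the opposite inequality. The case $i>d$ follows from Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{coro:ex})}]
A smooth toric STCI remains one after extension of the base field, so we may assume that the field is algebraically closed.

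The Grassmannians in (1) have dimension $\geq 6$ and Betti numbers $b_2=1$, $b_4=2$. By the weak Lefschetz theorem, their smooth complete intersections of dimension $\geq 5$ have the same $b_2$ and $b_4$. In particular all these varieties have Picard number $1$. The varieties in (2) have $b_1\neq0$, and those in (3) have $b_2\geq3$. In each case (\ref{eqn:lef}) fails.

For the last assertion, let $\phi\in\Q[x]$ have degree $2d+1\geq 5$ and Galois group the full symmetric group. By Zarhin's theorem (\cite{za}), the Jacobian of $y^2=\phi(x)$ has geometric endomorphism ring $\Z$. It is therefore an abelian variety of dimension $d$ over $\Q$ of geometric Picard number $1$.
\end{proof}

\begin{rema}
The proof of (\ref{theo:lef}) uses only that the image of $\Pic(T)$ in the N\'eron--Severi group of $X$ has rank $1$. Some assumption of this kind is necessary: the product of two smooth plane cubics is a toric STCI with $b_1=4$.
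\end{rema}

\section{Morphisms to ball quotients}\label{sec:ball}

In this section the base field is $\C$. We return to the notations $Y$, $T$, $L_i$, $S$ and ${\cal Y}$ at the beginning of \S\ref{sec:gen}. We first prove a statement about very general equations, and then transfer it to the given equations by Siu's theorem.

\begin{prop}\label{prop:vg}
Let $M$ be a smooth projective variety with ample cotangent bundle. If $s\in S$ lies outside a countable union of proper closed subvarieties, then no irreducible component of ${\cal Y}_s$ admits a rational map to $M$ whose image has dimension $\geq 2$.
\end{prop}

\begin{proof}
We begin with an observation on the tangent bundle $\Theta_M$. Let $\Sigma$ be an integral projective variety and let $\phi\colon\Sigma\lo M$ be a nonconstant morphism. Then
\begin{equation*}
H^0(\Sigma,\phi^*\Theta_M)=0 .
\tag{5.1.1}\label{eqn:van}
\end{equation*}
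Indeed, a general point of $\Sigma$ lies on a curve which is not contracted by $\phi$. The pull-back of $\Omega^1_M$ to the normalization of this curve is ample, so it has no nonzero homomorphism to the structure sheaf.

Every component of ${\cal Y}_s$ is the closure of a component of ${\cal Y}_s\cap O$ for one of the finitely many orbits $O$. Fix $O$ and identify it with a torus. Let $V_i$ be the space of restrictions to $O$ of sections of $L_i$, and discard the $i$'s with $V_i=0$. After division by a monomial, $V_i$ is spanned by finitely many characters of $O$.

Choose a smooth projective toric compactification $\overline O$ of $O$ on which each $V_i$ is a base point free space of sections of a line bundle. Set $V:=\bigoplus_iV_i$, which is a quotient of $S$, and let ${\cal W}\subset\overline O\times V$ be the universal zero scheme. It is a vector bundle over $\overline O$, hence smooth, and the torus $O$ acts on it compatibly with its action on $\overline O$. The general fiber of ${\cal W}\lo V$ is smooth and projective, and its intersection with $O$ is ${\cal Y}_s\cap O$. Since $M$ contains no rational curve, every rational map from a smooth variety to $M$ is a morphism.

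Suppose that the assertion fails for $O$. The relative scheme of morphisms from the components of the smooth fibers of ${\cal W}\lo V$ to $M$ has countably many irreducible components. One of them must dominate $V$ and have a general member with image of dimension $\geq 2$. By generic smoothness we obtain an \'etale morphism $V'\lo V$, a connected component ${\cal W}'$ of ${\cal W}\times_VV'$ which is smooth over $V'$, and a morphism
$$
\Phi\colon{\cal W}'\lo M
$$
whose restriction $\phi$ to a connected component $W$ of a general fiber has image of dimension $\geq2$. We identify the tangent spaces of ${\cal W}'$ with those of ${\cal W}$.

Let $x\in W\cap O$ be a point at which $d\phi$ has rank $\geq 2$. The tangent space of ${\cal W}$ at $x$ is spanned by the values of the vector fields of the torus action, together with the vectors
$$
(0,w)\qquad (w\in V_i,\ w(x)=0),
$$
which are tangent to the fiber of ${\cal W}\lo\overline O$. We show that $d\Phi$ kills both kinds of vectors.

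A vector field of the torus action is defined along the whole of $W$. Its image under $d\Phi$ is a section of $\phi^*\Theta_M$, and it vanishes by (\ref{eqn:van}).

Let $w\in V_i$ vanish at $x$. Let $\Sigma$ be an irreducible component through $x$ of the zero set of $w$ on $W$, with its reduced structure. It has codimension $\leq 1$ in $W$, while the fiber of $\phi$ through $x$ has codimension $\geq 2$ at $x$. Hence $\phi|_\Sigma$ is not constant. The constant vector $(0,w)$ is tangent to ${\cal W}$ at every point of $\Sigma$, because the equations of ${\cal W}$ are linear on $V$. Its image under $d\Phi$ is a section of $\phi^*\Theta_M$ on $\Sigma$, and it vanishes by (\ref{eqn:van}).

Thus $d\Phi=0$ at $x$. This contradicts the choice of $x$.
\end{proof}

We recall the analytic input.

\begin{theo}[{\bf \cite{es}, \cite[Theorem 1]{siu}}]\label{theo:siu}
Let $W$ be a compact K\"ahler manifold and let $M$ be a ball quotient. Every continuous map $W\lo M$ is homotopic to a harmonic map. If a harmonic map $W\lo M$ has real rank $\geq 4$ at some point, then it is holomorphic or antiholomorphic.
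\end{theo}

\begin{proof}[Proof of {\rm (\ref{theo:ball})}]
Suppose that $\dim g(Y)\geq 2$. Then $d\geq 2$. Let $\kappa$ and $h$ be ample classes on $M$ and $T$, respectively, in singular cohomology. The set $Y(\C)$ is a retract of an open neighborhood ${\cal U}$ in $T(\C)$. Hence $g$ extends to a continuous map $g\colon{\cal U}\lo M(\C)$.

Let $\Delta\subset S^\circ(\C)$ be a ball around $f$ such that ${\cal Y}_s(\C)\subset{\cal U}$ for all $s\in\Delta$. By flatness, the class of the fundamental cycle $[{\cal Y}_s]$ in $H_{2d}({\cal U},\Z)$ does not depend on $s\in\Delta$. The cycle $[{\cal Y}_f]$ is a linear combination of all the components of $Y$ with positive coefficients. The class $g^*\kappa^2\cdot h^{d-2}$ has nonnegative degree on each of them, and positive degree on a component whose image has dimension $\geq 2$. Therefore
$$
\int_{[{\cal Y}_s]}g^*\kappa^2\cdot h^{d-2}>0\qquad(s\in\Delta).
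$$

For each $s\in\Delta$ we can thus find a component of ${\cal Y}_s$, with a projective resolution $W_s$, such that $\kappa^2$ has nonzero pull-back under the continuous map $W_s\lo M$. A harmonic map homotopic to this map has real rank $\geq 4$ somewhere. By (\ref{theo:siu}) it is holomorphic or antiholomorphic. Hence $W_s$ admits a morphism with image of dimension $\geq 2$ to $M$ or to its complex conjugate $\overline M$.

Both $M$ and $\overline M$ have negative holomorphic bisectional curvature, so their cotangent bundles are ample. Since $\Delta$ is not contained in a countable union of proper closed subvarieties of $S$, this contradicts (\ref{prop:vg}).
\end{proof}

\end{document}
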